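\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{On Decay and Growth of the Second Derivatives of the Velocity
for the Barotropic Compressible Navier-Stokes Equations with Far Field Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Xin obtained decay rates for the pressure and the velocity gradient of
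viscous barotropic flows with vacuum at infinity, and asked whether the second
derivatives of the velocity decay as well. We show that in general they do not.
There are global solutions with compactly supported density and arbitrarily small
energy for which $\|\na^2u(t)\|_{L^2}$ grows like a power of $t$, whenever the
adiabatic exponent satisfies $\ga<3/2$ in two dimensions or $\ga<7/6$ in three.
Both thresholds are exact for compactly supported, spherically symmetric flows.
In the plane, and without any symmetry, we prove an algebraic upper bound for every
$\ga>1$. It gives decay above an explicit value of $\ga$, which goes down to
$(1+\sqrt3)/2<7/5$ when all positive powers of the initial density are regular.
The proofs combine a density-weighted Hardy-type inequality with a monotonicity
formula for the Newtonian field of the pressure.
\end{abstract}

\section{Introduction and main results}

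We study the barotropic compressible Navier-Stokes system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na P=\cL u\triangleq\mu\Delta u+(\mu+\lambda)\na\div u
\end{cases}
\end{equation}
in $\R^N\times(0,\infty)$, $N=2,3$. The unknowns are the density $\rho\ge0$ and
the velocity $u$. The pressure and the constant viscosities obey
\begin{equation}\label{coef}
P=\rho^\ga,\quad\ga>1,\qquad\mu>0,\quad2\mu+N\lambda\ge0.
\end{equation}
The gas has finite positive mass, so that the state at infinity is vacuum, and
we prescribe
\begin{equation}\label{ini}
\rho(x,0)=\rho_0(x),\qquad\rho u(x,0)=\rho_0u_0(x).
\end{equation}

Near a constant state of positive density, global smooth solutions go back to
Matsumura-Nishida \cite{MN}, and discontinuous ones to Hoff \cite{Ho}. In the
presence of vacuum, Lions \cite{L2} and Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP}
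constructed weak solutions, Cho-Choe-Kim \cite{CCK} local strong solutions, and
Huang-Li-Xin \cite{HLX} global classical solutions of small energy in $\R^3$. The
plane is more delicate, since $\|\na u\|_{L^2}$ controls no Lebesgue norm of $u$.
Li-Liang \cite{LL} solved the local problem there by estimating the momentum in
place of the velocity. Their tool is a Hardy-type inequality coupled with
weighted bounds on the density.

Building on \cite{LL}, Li-Xin \cite{LX} obtained global strong solutions of small
energy in $\R^2$. For these solutions, and for those of \cite{HLX} with far field
vacuum, they proved that for $t\ge1$
\begin{equation}\label{rates}
\begin{cases}
\|\na u\|_{L^p}\le C(p)t^{-1+1/p},&2\le p<\infty\quad(p\le6\text{ if }N=3),\\
\|P\|_{L^p}\le C(p)t^{-1+1/p},&1<p<\infty,\\
\|\na F\|_{L^2}+\|\na\operatorname{rot}u\|_{L^2}\le Ct^{-1}.&
\end{cases}
\end{equation}
Here $F\triangleq\nu\div u-P$, with $\nu\triangleq2\mu+\lambda$, is the effective
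viscous flux. They left as an open problem whether the second derivatives of the
velocity decay (Remark 1.4 in the arXiv version of \cite{LX}). The planar theory
has since been extended to large bulk viscosity by Lei-Xiong \cite{LeX} and to a
scaling invariant smallness condition by L\"u-Song \cite{LS}. To our knowledge
the question has remained unanswered. The available bounds on $\na^2u$ come from
a logarithmic Gronwall inequality and do not exclude growth faster than every
power of $t$. When the far field density is positive and vacuum occurs initially,
the density gradient is known to become unbounded \cite{HLX}, but that argument
rests on convergence to a positive state and says nothing here. Our purpose is to
answer the question of Li and Xin.

We write $L^p=L^p(\R^N)$, $W^{k,p}=W^{k,p}(\R^N)$, $H^k=W^{k,2}$, and
$\int f\,dx=\int_{\R^N}f\,dx$. For $N=2$ we fix $a>1$ and $q\in(2,\infty)$, put
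$\bar x\triangleq(e+|x|^2)^{1/2}\log^2(e+|x|^2)$, and consider data with
\begin{equation}\label{data}
0\le\rho_0\not\equiv0,\quad\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\quad
\na u_0,\ \sqrt{\rho_0}u_0\in L^2.
\end{equation}
As in \cite{LL,LX}, a {\it strong solution} on $\R^2\times[0,T]$ satisfies
\eqref{ns} almost everywhere, attains \eqref{ini}, and has the regularity
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad
\bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
\sqrt\rho u,\ \na u,\ \bar x^{-1}u,\ \sqrt t\sqrt\rho u_t\in L^\infty(0,T;L^2),\\
\na u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\quad
\sqrt t\na u\in L^2(0,T;W^{1,q}),\\
\sqrt\rho u_t,\ \sqrt t\na u_t,\ \sqrt t\,\bar x^{-1}u_t\in L^2(0,T;L^2).
\end{cases}
\end{equation}

\begin{definition}\label{adm}
For $N=2$, a solution with data \eqref{data} is called admissible if it is strong
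on $[0,T]$ for every $T$, and
\begin{equation}\label{hyp}
\sup_{t\ge0}\|\rho\|_{L^\infty}
+\sup_{t\ge1}t^{3/4}\left(\|\na u\|_{L^4}+\|P\|_{L^4}\right)<\infty.
\end{equation}
For $N=3$, the admissible solutions are the classical solutions of finite mass
of \cite{HLX,LX}, recalled in Lemma \ref{l3d}. They also satisfy \eqref{hyp}.
\end{definition}

All finite mass solutions of \cite{LX} are thus admissible. The behavior of
$\na^2u$ turns out to depend on how $\rho_0$ approaches zero. We measure this by
an exponent $b\in(0,1]$ such that $\rho_0^b$ has a square integrable gradient.
The value $b=1$ is always available. Our first result needs no symmetry.

\begin{theorem}\label{t1}
Let $N=2$ and let $(\rho,u)$ be an admissible solution. Let $b\in(0,1]$ be such
that $\na\rho_0^b\in L^2\cap L^q$, and set
\begin{equation}\label{kappa}
\kappa_*\triangleq b+\frac12+\left(\frac34+\frac{bq}{q-2}\right)^{1/2}.
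\end{equation}
Then for every $\kappa>\kappa_*$ there is a constant $C$ such that
\begin{equation}\label{up}
\|\na^2u(t)\|_{L^2}\le Ct^{-1+\kappa/\ga}\qquad\text{for }t\ge1.
\end{equation}
In particular, $\|\na^2u(t)\|_{L^2}$ decays algebraically if $\ga>\kappa_*$.
\end{theorem}

For spherically symmetric flows the square root in \eqref{kappa} can be dropped,
and both dimensions can be treated.

\begin{theorem}\label{t2}
Let $N=2$ or $3$ and let $(\rho,u)$ be a spherically symmetric admissible
solution. If $\na\rho_0^b\in L^2$ for some $b\in(0,1]$, then
\begin{equation}\label{uprad}
\|\na^2u(t)\|_{L^2}=o\big(t^{-1+\kappa_N/\ga}\big)\quad\text{as }t\to\infty,
\qquad\kappa_N\triangleq b+\frac{N-1}N.
\end{equation}
\end{theorem}

The exponent in \eqref{uprad} cannot be lowered. This gives the negative answer.

\begin{theorem}\label{t3}
Assume \eqref{coef}. Let either $N=2$ and $b\in(0,1]$, or $N=3$ and $b=1/2$.
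There is a compactly supported radial function $\rho_*\ge0$, with $\rho_*^b$
Lipschitz continuous, such that for all small $\alpha>0$ the data
$(\rho_0,u_0)=(\alpha\rho_*,0)$ generate an admissible solution which satisfies
\eqref{rates} and, for some $c>0$ and all large $t$,
\begin{equation}\label{low}
\|\na^2u(t)\|_{L^2}\ge\frac{c\,t^{-1+\kappa_N/\ga}}{\log t}.
\end{equation}
Consequently, if $N=2$ and $1<\ga<3/2$, or if $N=3$ and $1<\ga<7/6$, there are
solutions of arbitrarily small energy with $\|\na^2u(t)\|_{L^2}\to\infty$.
\end{theorem}

We add some comments on these statements.

\begin{remark}
By Theorems \ref{t2} and \ref{t3} with $b=1$, all symmetric admissible solutions
in the plane satisfy $\|\na^2u\|_{L^2}\to0$ if and only if $\ga\ge3/2$. In $\R^3$
the data have $0\le\rho_0\in H^2$, which implies $\na\sqrt{\rho_0}\in L^4$
\cite{LV}. Hence all symmetric admissible solutions with compactly supported
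density have this property if and only if $\ga\ge7/6$.
\end{remark}

\begin{remark}
With $b=1$, Theorem \ref{t1} applies to every planar solution of \cite{LX}. For
instance, it gives decay for $\ga\ge3$ when $q>6$. As $b\to0$ we have
$\kappa_*\to(1+\sqrt3)/2=1.366\ldots$. Every $b$ is allowed if $\rho_0$ is a finite
sum of affine images of $e^{-|x|^2}$, of $(1+|x|^2)^{-k}$ with $k$ large, or of the
standard compactly supported mollifier, with positive coefficients. For such
densities $\na^2u$ decays at the physical values $\ga=7/5$, $5/3$, and $2$.
\end{remark}

\begin{remark}
The three-dimensional examples satisfy the hypotheses of \cite[Theorem 1.3]{LX}.
In the planar theorem of \cite{LX} the mass is normalized to one and the energy
threshold depends on the spread of $\rho_0$, so we do not rely on it for existence.
Instead, Lemma \ref{lex} shows directly that $(\alpha\rho_*,0)$ generates an
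admissible solution for small $\alpha$ whenever $\rho_*$ is Lipschitz with compact
support, symmetric or not.
\end{remark}

\begin{remark}
We do not claim that $\kappa_*$ is optimal. For planar flows without symmetry our
results do not decide decay in the range $b+1/2\le\ga\le\kappa_*$. In $\R^3$ we
prove no upper bound without symmetry.
\end{remark}

Let us describe the proofs. We split $u=U+v$, where $U=\nu^{-1}\na\Delta^{-1}P$ is
the Newtonian field of the pressure, and $\cL v=\rho\dot u$ with
$\dot u\triangleq u_t+u\cdot\na u$. The first step takes up the key idea of
Li-Liang \cite{LL}: a function with square integrable gradient is estimated only
after multiplication by the density, by means of the Hardy-type inequality of Lions
\cite{L1} and a moment of $\rho$. This was applied to $\dot u$ in \cite{LX} at the
cost of a large power of $t$. We rescale the inequality to the region which carries
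the mass and use $\int\rho\dot u\,dx=0$. The cost then drops to an arbitrarily
small power of $t$ (Lemma \ref{lhardy}), and the inequality can play the part that
the Poincar\'e inequality plays on the torus, as in \cite{DW}. It follows that
$\|\na v\|_{L^\infty}$ is integrable on $(0,\infty)$.

The pressure along a particle path is then comparable to $P_0/(1+tP_0)$, where
$P_0=\rho_0^\ga$. Particles with $tP_0\lesssim1$ have hardly expanded, and they
are squeezed into thin layers by the gas that has. This is what makes $\na P$
grow. In the symmetric case the compression can be computed, which gives Theorems
\ref{t2} and \ref{t3}.

Without symmetry the compression is governed by $\na U$, a singular integral of
$P$, and the usual logarithmic estimate allows it to be as large as $\exp(t^C)$.
The same velocity law appears in the Newtonian aggregation equation
\cite{LZ,BLL,BGLV}. Our second step uses the fact that this field is repulsive. We
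follow the quantity
\[
t\int\frac{P(x,t)}{r^2+|x-X(t)|^2}\,dx
\]
along a particle path $X(t)$. Its size is only logarithmic in $t$ and $1/r$, while
its derivative controls the {\it square} of the strain at scale $r$ (Lemma
\ref{lmono}). The remainder in this formula has a kernel that changes sign, yet it
is nonnegative, as one sees by integrating over straight lines. For $r=0$ the
functional is, after normalization, minus the logarithm of the exponential transform
of Gustafsson-Putinar \cite{GP} on the diagonal. Integration over lines is a
classical device of integral geometry \cite{Sa}. We are not aware of an earlier
form of the inequality itself.

Section 2 contains the Hardy-type inequality and some known results. Section 3
reduces the size of $\na^2u$ to the compression of the flow, and Section 4 bounds
the compression in the plane. The theorems are proved in Section 5.

\section{Preliminaries}

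We begin with two existence results. The first is the constant viscosity case of
\cite[Theorem 1.1 and Proposition 3.1]{LL}.

\begin{lemma}\label{lloc}
Let $N=2$ and assume \eqref{data} with $a\in(1,2)$. Then \eqref{ns}--\eqref{ini}
has a unique strong solution on some interval $[0,T_0]$. The time $T_0$ is bounded
below in terms of the parameters, the mass, the norms in \eqref{data}, and the
radius of a ball centered at the origin which contains three quarters of the mass.
\end{lemma}

The second is contained in \cite[Theorem 1.3]{LX}; the existence part is due to
\cite{HLX}.

\begin{lemma}\label{l3d}
Let $N=3$, $q\in(3,6)$, $\beta\in(1/2,1]$, $\bar\rho\ge1$, and $M>0$. Suppose that
\begin{gather*}
\rho_0,P_0\in L^1\cap H^2\cap W^{2,q},\quad0\le\rho_0\le\bar\rho,\quad
\na u_0\in H^1,\quad\|u_0\|_{\dot H^\beta}\le M,\\
\na P_0-\cL u_0=\rho_0^{1/2}g_0\quad\text{for some }g_0\in L^2.
\end{gather*}
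If $\int(\frac12\rho_0|u_0|^2+\frac1{\ga-1}P_0)dx$ is below a positive constant
depending only on $\mu,\lambda,\ga,\bar\rho,\beta,M$, then
\eqref{ns}--\eqref{ini} has a unique global classical solution. It satisfies
$\rho\le2\bar\rho$ and \eqref{rates}, and for every $T$
\begin{gather*}
\rho,P\in C([0,T];H^2\cap W^{2,q}),\quad u\in L^\infty(0,T;L^6),\\
\na u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\quad\na u_t\in L^2(0,T;L^2).
\end{gather*}
\end{lemma}

Let $\tilde D^{1,2}\triangleq\{f\in H^1_{\rm loc}(\R^2):\na f\in L^2\}$. The
Hardy-type inequality of Lions (\cite[Theorem B.1]{L1}; see also
\cite[Lemma 2.2]{LL}) implies that for $2\le k<\infty$ and $f\in\tilde D^{1,2}$,
\begin{equation}\label{lions}
\left(\int\frac{|f|^k}{(1+|x|)^3}dx\right)^{1/k}
\le C(k)\left(\|f\|_{L^2(B_1)}+\|\na f\|_{L^2}\right),
\end{equation}
where $B_R=\{|x|<R\}$. The next lemma is a version of \cite[Lemma 2.3]{LL} whose
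constant is almost insensitive to the spreading of the mass.

\begin{lemma}\label{lhardy}
Let $R\ge1$, and let $\rho$ be a function on $\R^2$ with $0\le\rho\le\bar\rho$,
$\int\rho\,dx=M_0>0$, and $\int\rho|x|dx\le R$. For $1\le p<\infty$, $\eta>0$, and
$f\in\tilde D^{1,2}$,
\begin{equation}\label{hardy}
\left(\int\rho|f-f_\rho|^pdx\right)^{1/p}
\le C(p,\eta,\bar\rho,M_0)R^\eta\|\na f\|_{L^2},\qquad
f_\rho\triangleq\frac1{M_0}\int\rho f\,dx.
\end{equation}
\end{lemma}

\pf Take $k\ge\max\{4p,2/\eta\}$, and let $c$ be the mean of $f$ over $B_R$.
Applying \eqref{lions} and the Poincar\'e inequality to $f(R\,\cdot)-c$ gives
\[
\int|f-c|^k(1+|x|/R)^{-3}dx\le CR^2\|\na f\|_{L^2}^k.
\]
Since $3p/(k-p)\le1$, H\"older's inequality yields
\begin{align*}
\int\rho|f-c|^pdx
&\le\left(\int\frac{\rho|f-c|^k}{(1+|x|/R)^3}dx\right)^{p/k}
\left(\int\rho\Big(1+\frac{|x|}R\Big)dx\right)^{1-p/k}\\
&\le CR^{\eta p}\|\na f\|_{L^2}^p.
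\end{align*}
The same quantity bounds $M_0|f_\rho-c|^p$, and \eqref{hardy} follows. \eop

In the rest of this section, $(\rho,u)$ is a strong solution on $\R^2\times[0,T]$
or a solution from Lemma \ref{l3d}. Its mass is conserved and it satisfies the
energy inequality. We set
\[
Y(t)\triangleq\int\rho|\dot u|^2dx,\qquad Z(t)\triangleq\int|\na\dot u|^2dx.
\]
The momentum equation reads $\rho\dot u=\div\T$ with
$\T\triangleq\mu\na u+((\mu+\lambda)\div u-P){\rm Id}$.

Let $N=2$. By \eqref{hardy} and \eqref{class} we have
$\sqrt\rho u\in L^\infty(0,T;L^4)$, hence $Y\in L^1(0,T)$, and $\rho\dot u\in L^1$
for a.e. $t$. We test with $\varphi(x/R)$, where $\varphi\in C_0^\infty$ equals one
on $B_1$. The right-hand side is at most $C\|\T\|_{L^2(|x|>R)}$, which tends to
zero as $R\to\infty$. Therefore
\begin{equation}\label{weak}
\int\rho\dot u\,dx=0,\qquad
\int\rho\dot u\cdot f\,dx=-\int\T:\na f\,dx\quad\text{for all }f\in\tilde D^{1,2}.
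\end{equation}
The second identity extends from $C_0^\infty$ because, by the first one and
\eqref{hardy}, both sides are continuous with respect to $\|\na f\|_{L^2}$.

For $N=2,3$, let $\Delta^{-1}$ be convolution with the Newtonian kernel, and put
\begin{equation}\label{split}
U\triangleq\nu^{-1}\na\Delta^{-1}P,\quad v\triangleq u-U,\qquad\text{so that}\quad
\cL v=\rho\dot u,\quad F=\nu\div v.
\end{equation}
Since $\na v\in L^2$, it is the convolution of $\rho\dot u$ with a kernel that is
smooth away from the origin and homogeneous of degree $1-N$. The standard bounds
for singular integrals and potentials give, for $1<p<\infty$ and $j=0,1$,
\begin{equation}\label{ell}
\begin{gathered}
\|\na^{j+1}U\|_{L^p}\le C\|\na^jP\|_{L^p},\qquad
\|\na^2v\|_{L^p}\le C\|\rho\dot u\|_{L^p},\\
\|\na v\|_{L^\infty}\le C\|\rho\dot u\|_{L^1}+C\|\rho\dot u\|_{L^4},
\end{gathered}
\end{equation}
and, when $N=2$,
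\begin{equation}\label{ell2}
\|\na v\|_{L^4}\le C\|\rho\dot u\|_{L^{4/3}},\qquad
\|\na v\|_{L^\infty}\le C\|\rho\dot u\|_{L^{4/3}}^{1/2}\|\rho\dot u\|_{L^4}^{1/2}.
\end{equation}

As $\na u\in L^1(0,T;W^{1,q})$ with $q>N$, the velocity generates a flow of
bi-Lipschitz $C^1$ diffeomorphisms. We denote by $X(\tau;t,x)$ the position at
time $\tau$ of the particle which is at $x$ at time $t$.

Finally, we recall the estimates of Hoff \cite{Ho}, in the form given in
\cite[proof of Lemma 3.2 and Remark 3.1]{LX}.

\begin{lemma}\label{lhoff}
Let $B\triangleq\int\big(\frac\mu2|\na u|^2+\frac{\mu+\lambda}2(\div u)^2
-P\div u\big)dx$. For positive times, $B$ and $Y$ are locally absolutely
continuous and, with $C=C(\mu,\lambda,\ga)$,
\begin{align}
B'+Y&\le C\|\na u\|_{L^3}^3+C\|P\|_{L^3}^3,\label{h1}\\
Y'+\mu Z&\le C\|\na u\|_{L^4}^4+C\|P\|_{L^4}^4.\label{h2}
\end{align}
\end{lemma}

\pf For classical solutions see \cite{LX}. We check that the regularity
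\eqref{class} is enough when $N=2$. Fix $\tau\in(0,T)$. From
\[
\|\na^2u\|_{L^2}\le C\left(\|\rho u_t\|_{L^2}+\|\rho u\|_{L^4}\|\na u\|_{L^4}
+\|\na P\|_{L^2}\right)
\]
and interpolation we get $\na u\in L^\infty(\tau,T;H^1)$. By Morrey's inequality,
$|u|\le C(1+|x|)^{1/2}$ on $(\tau,T)$. The weighted bounds on $\rho$ then show that
$(1+|x|)^{1/2}\cL u\in L^\infty(\tau,T;L^2)$. Singular integrals are bounded on
$L^2((1+|x|)dx)$ \cite{St}, so $|u||\na^2u|\in L^\infty(\tau,T;L^2)$ and
$\na\dot u\in L^2(\tau,T;L^2)$.

Write $X=X(t;0,\cdot)$. Along particle paths, the time derivatives of $\na u$, $P$,
$(\na X)^{-1}$, and $\det\na X$ are
\[
\na\dot u-(\na u)^2,\quad-\ga P\div u,\quad-(\na X)^{-1}\na u,\quad
\det\na X\,\div u.
\]
Thus $B'=\int\T:\na\dot u\,dx+O\big(\int(|\na u|+P)|\na u|^2dx\big)$, and
\eqref{weak} with $f=\dot u$ gives \eqref{h1}. Next, for
$\varphi\in\tilde D^{1,2}$, \eqref{weak} with $f=\varphi\circ X^{-1}$ becomes
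\[
\int\rho_0(\dot u\circ X)\cdot\varphi\,dy
=-\int(\T\circ X):\big(\na\varphi(\na X)^{-1}\big)\det\na X\,dy.
\]
Differentiating in time, we find that $\partial_t(\rho_0\,\dot u\circ X)$ belongs to
$L^2(\tau,T;(\tilde D^{1,2})^*)$, where $\tilde D^{1,2}$ is normed by
$\|\sqrt{\rho_0}\varphi\|_{L^2}+\|\na\varphi\|_{L^2}$. The weight $\rho_0$ does
not depend on time, so after mollifying in $t$ we may take $\varphi=\dot u\circ X$.
This gives
\[
\frac12Y'+\mu Z\le C\int(|\na u|+P)|\na u||\na\dot u|dx,
\]
and \eqref{h2} follows. \eop

\section{A priori estimates (I)}

In this section and the next, $(\rho,u)$ is an admissible solution and
$\na\rho_0^b\in L^2$ for some $b\in(0,1]$. Constants may depend on the solution
and on $b$, but not on time or on the particle under consideration. We write
$f\simeq g$ if $C^{-1}g\le f\le Cg$. For $N=2$ we put $\theta\triangleq1-2/q$ and
denote by $[\,\cdot\,]_\theta$ the H\"older seminorm of order $\theta$ on $\R^2$.

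Our goal here is to bound $\na^2u$ by the distortion of the backward flow. For
fixed $t$ we abbreviate $X_\tau\triangleq X(\tau;t,\cdot)$.

\begin{proposition}\label{p1}
There is a bounded function $\omega(t)$, tending to zero as $t\to\infty$, with the
following property. Let $t\ge1$ and $\Lambda\ge1$ be such that
\begin{equation}\label{dist}
|\na(P_0\circ X_0)|\le\Lambda|\na P_0|\circ X_0,\qquad
|\na(F(\tau)\circ X_\tau)|\le\Lambda|\na F(\tau)|\circ X_\tau
\end{equation}
for a.e. $\tau\in(0,t)$. Then
\begin{equation}\label{d2u}
\|\na^2u(t)\|_{L^2}\le\omega(t)\,\Lambda\,t^{-1+b/\ga}.
\end{equation}
If moreover $N=2$, $\na\rho_0^b\in L^q$, and all the maps $X_\tau$,
$0\le\tau\le t$, are $\Lambda$-Lipschitz, then
\begin{equation}\label{hol}
[P(t)]_\theta\le C\Lambda^\theta t^{-1+b/\ga}.
\end{equation}
\end{proposition}

The proof comes after two lemmas. The first one says that the inertial part $v$
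has a finite total effect on the flow.

\begin{lemma}\label{lint}
We have
\begin{equation}\label{int}
\int_0^\infty(1+t)^{1/3}\left(\|\na v\|_{L^\infty}+\|\na F\|_{L^2}
+\|\na F\|_{L^q}\right)dt\le C,
\end{equation}
and
\begin{equation}\label{d2v}
Y(t)^{1/2}+\|\na^2v(t)\|_{L^2}\le Ct^{-35/24}\qquad\text{for }t\ge1.
\end{equation}
\end{lemma}

\pf By \eqref{ell} and the regularity of the solution,
$\na v=\na u-\na U\in L^1(0,1;H^1\cap W^{1,q})$. We may therefore assume $t\ge1$.

For $N=2$, the energy inequality gives
$\frac d{dt}\int\rho|x|dx\le\int\rho|u|dx\le C$. Hence Lemma \ref{lhardy} applies
with $R=Ct$. Since $\dot u_\rho=0$ by \eqref{weak},
\begin{equation}\label{key}
\left(\int\rho|\dot u|^pdx\right)^{1/p}\le C(p)\,t^{1/24}Z^{1/2}
\qquad\text{for }1\le p<\infty.
\end{equation}
For $N=3$, \eqref{key} holds for $p\le6$ by the Sobolev inequality. In both cases
\eqref{h2} and \eqref{hyp} give
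\begin{equation}\label{ode}
Y'+\mu Z\le Ct^{-3},\qquad Y\le Ct^{1/12}Z.
\end{equation}
Thus $Y'+ct^{-1/12}Y\le Ct^{-3}$. Comparison with a large multiple of $t^{-35/12}$,
together with \eqref{ell}, proves \eqref{d2v}. (The bound on $\na^2v$ holds for
every $t\ge1$ because $\na v$ is continuous in $L^2$.) Multiplying the first
inequality in \eqref{ode} by $t^{11/6}$, we then get
$\int_1^\infty t^{11/6}Z\,dt\le C$. By \eqref{ell} and \eqref{key}, the part of the
integral \eqref{int} over $(1,\infty)$ is at most
\[
C\int_1^\infty t^{3/8}Z^{1/2}dt
\le C\left(\int_1^\infty t^{11/6}Z\,dt\right)^{1/2}
\left(\int_1^\infty t^{-13/12}dt\right)^{1/2}\le C.
\]
This proves \eqref{int}. \eop

Along the path $X(t;0,y)$ we write $P_0=P_0(y)$ and define
\[
I(t)\triangleq\frac1\nu\int_0^tF\,d\tau,\qquad
H(t)\triangleq1+\frac\ga\nu P_0\int_0^te^{-\ga I(\tau)}d\tau,\qquad
J(t)\triangleq\det\na_yX(t;0,y).
\]

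\begin{lemma}\label{llag}
Along every particle path,
\begin{equation}\label{lag}
P=\frac{P_0e^{-\ga I}}H,\qquad J=e^IH^{1/\ga}.
\end{equation}
Moreover,
\begin{equation}\label{size}
|I|\le C,\qquad H\simeq1+tP_0,\qquad
\|P\|_{L^p}\le C(1+t)^{-1+1/(\ga p)}\quad(1\le p\le\infty),
\end{equation}
and there is $t_*\ge2$ such that
\begin{equation}\label{m}
P\le\nu m(t),\qquad m(t)\triangleq\frac1{\ga(t-t^{3/4})},\qquad\text{for }t\ge t_*.
\end{equation}
\end{lemma}

\pf Since $\nu\div u=P+F$, along a path we have
\begin{equation}\label{ric}
P'=-\frac\ga\nu P(P+F),\qquad J'=\frac1\nu(P+F)J,
\end{equation}
and \eqref{lag} is the solution of these equations. By \eqref{int},
$|I(t)-I(\tau)|\le C(1+\tau)^{-1/3}$ for $0\le\tau\le t$. This gives \eqref{size}
for $p=\infty$, and the other cases follow from conservation of mass. Where
$P_0>0$, we finally have
\[
\frac\nu{\ga P}\ge\int_0^te^{\ga(I(t)-I(\tau))}d\tau\ge t-Ct^{2/3},
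\]
which implies \eqref{m}. \eop

\begin{remark}\label{rall}
For $N=2$, testing $\cL v=\rho\dot u$ with $v$ as in \eqref{weak} and using
\eqref{hardy} gives $\|\na v\|_{L^2}\le Ct^{1/24}Y^{1/2}$. Hence
$\|\na v\|_{H^1}\le Ct^{-1}$ for $t\ge1$. In view of \eqref{ell} and \eqref{size},
every admissible solution satisfies all of \eqref{rates}.
\end{remark}

{\it Proof of Proposition \ref{p1}.} Fix $t\ge1$. We regard $P_0$, $I(\tau)$,
$H(\tau)$, and $J(\tau)$ as functions of the position $x$ of the particle at time
$t$. Put $\Pi(\tau)=P(\tau)\circ X_\tau$ and $f(\tau)=F(\tau)\circ X_\tau$. By
\eqref{ric},
\[
\partial_\tau\na\Pi=-\frac\ga\nu(2\Pi+f)\na\Pi-\frac\ga\nu\Pi\,\na f
\]
as a linear differential equation in $L^2$. Its integrating factor is
$e^{\ga I}H^2$. Therefore $\na P(t)=G_1+G_2$, where
\begin{equation}\label{G}
G_1=\frac{e^{-\ga I(t)}}{H(t)^2}\na(P_0\circ X_0),\qquad
G_2=-\frac\ga\nu P(t)\int_0^t\frac{H(\tau)}{H(t)}\na f(\tau)\,d\tau.
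\end{equation}

The Jacobian of $X_\tau^{-1}$ is $J(t)/J(\tau)\le C(H(t)/H(\tau))^{1/\ga}$, and
$H(\tau)\le H(t)$. So \eqref{dist}, \eqref{size}, and \eqref{int} give
\begin{equation}\label{G2}
\|G_2\|_{L^2}\le\frac{C\Lambda}t\int_0^t\|\na F\|_{L^2}d\tau\le\frac{C\Lambda}t.
\end{equation}
In the same way, since $\na P_0=(\ga/b)P_0^{1-b/\ga}\na\rho_0^b$,
\[
\|G_1\|_{L^2}\le C\Lambda\left\|\frac{\na P_0}{1+tP_0}\right\|_{L^2}
\le C\Lambda t^{-1+b/\ga}
\left\|\frac{(tP_0)^{1-b/\ga}}{1+tP_0}\na\rho_0^b\right\|_{L^2}.
\]
The last fraction is at most one and tends to zero pointwise as $t\to\infty$.
Hence the last norm tends to zero. As
$\|\na^2u\|_{L^2}\le C\|\na P\|_{L^2}+\|\na^2v\|_{L^2}$, these bounds and
\eqref{d2v} prove \eqref{d2u}.

For \eqref{hol}, note that \eqref{lag} expresses $P(t)$ as a function of the number
$\rho_0^b$ and of the path $I(\cdot)$. On the set $\sup|I|\le C$, its derivative
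with respect to $\rho_0^b$ is $(\ga/b)e^{-\ga I}H^{-2}P_0^{1-b/\ga}\le
Ct^{-1+b/\ga}$. Changing $I(\cdot)$ by at most $s$ changes $\log P$ by at most
$2\ga s$. Consequently
\begin{align*}
[P(t)]_\theta
&\le Ct^{-1+b/\ga}[\rho_0^b\circ X_0]_\theta
+\frac Ct\int_0^t[f(\tau)]_\theta\,d\tau\\
&\le C\Lambda^\theta t^{-1+b/\ga}
\left(\|\na\rho_0^b\|_{L^q}+\int_0^\infty\|\na F\|_{L^q}d\tau\right)
\end{align*}
by Morrey's inequality, and \eqref{int} gives \eqref{hol}. \eop

\section{A priori estimates (II)}

From now until the end of this section, $N=2$ and $\na\rho_0^b\in L^2\cap L^q$.
For a matrix $S$, let $|S|$ be its Hilbert-Schmidt norm, and let
\[
\sigma(S)\triangleq\max\Big\{0,\ \max_{|e|=1}(-Se\cdot e)\Big\}
\]
be its rate of compression. The function
\begin{equation}\label{Lam}
\Lambda(t)\triangleq\exp\left\{\sup_{y\in\R^2}\int_0^t
\sigma\big(\na u(X(\tau;0,y),\tau)\big)d\tau\right\}
\end{equation}
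is finite and nondecreasing. A tangent vector $\xi$ carried by the flow satisfies
$(\log|\xi|)'\ge-\sigma(\na u)$. Hence $X(\tau;t,\cdot)$ is $\Lambda(t)$-Lipschitz
for $0\le\tau\le t$. We shall show that $\Lambda$ grows at most algebraically.

\begin{proposition}\label{p2}
Let $k_*\triangleq\frac12+(\frac34+\frac b\theta)^{1/2}$, the positive root of
\begin{equation}\label{root}
2k_*^2-2k_*=1+2b/\theta.
\end{equation}
Then
\[
\limsup_{t\to\infty}\frac{\log\Lambda(t)}{\log t}\le\frac{k_*}\ga.
\]
\end{proposition}

We need two inequalities which do not involve the equations. The first is
one-dimensional.

\begin{lemma}\label{l1d}
Let $\mathcal I=(-\pi/2,\pi/2)$ and let $f:\mathcal I\to[0,1]$ be measurable. Then
\begin{equation}\label{1d}
\int_{\mathcal I}\int_{\mathcal I}\sin(2|\phi-\psi|)\,f(\phi)(1-f(\psi))\,
d\phi\,d\psi\ge0.
\end{equation}
\end{lemma}

\pf Put $d(\phi,\psi)=f(\phi)(1-f(\psi))+f(\psi)(1-f(\phi))$. With
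$f_i=f(\phi_i)$ and $d_{ij}=d(\phi_i,\phi_j)$, we have
\[
d_{12}+d_{23}-d_{13}=2(1-f_1)f_2(1-f_3)+2f_1(1-f_2)f_3\ge0.
\]
The function
\begin{align*}
Q(\phi_1,\phi_2,\phi_3)
&\triangleq\sin2(\phi_2-\phi_1)+\sin2(\phi_3-\phi_2)+\sin2(\phi_1-\phi_3)\\
&=4\sin(\phi_2-\phi_1)\sin(\phi_3-\phi_2)\sin(\phi_3-\phi_1)
\end{align*}
is totally antisymmetric, and it is nonnegative when $\phi_1<\phi_2<\phi_3$ lie in
$\mathcal I$. We integrate the product of these two quantities over the ordered
triples. In each of the three terms we call $\phi<\psi$ the arguments of $d$ and
$\chi$ the remaining variable. The terms correspond to $\chi>\psi$, $\chi<\phi$,
and $\phi<\chi<\psi$, so by antisymmetry
\[
0\le\iiint_{\phi_1<\phi_2<\phi_3}Q\,(d_{12}+d_{23}-d_{13})
=\iint_{\phi<\psi}d(\phi,\psi)\int_{\mathcal I}Q(\phi,\psi,\chi)\,d\chi\,
d\phi\,d\psi.
\]
Since $\mathcal I$ has length $\pi$, the inner integral is $\pi\sin2(\psi-\phi)$.
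The right-hand side is therefore $\pi$ times the integral in \eqref{1d}. \eop

The second inequality is the source of the monotonicity. For $r>0$ let
\[
w(z)\triangleq\frac1{r^2+|z|^2},\qquad j_r(z)\triangleq\frac{r^2}\pi w(z)^2,
\]
so that $\int j_r\,dz=1$. Given $n\in L^1\cap L^\infty$, we write
$W=\na\Delta^{-1}n$, $n_r=j_r*n$, and $W_r=j_r*W$. By Newton's theorem,
\begin{equation}\label{Wr}
W(x)=\frac1{2\pi}\int\frac{x-z}{|x-z|^2}n(z)dz,\qquad
W_r(x)=\frac1{2\pi}\int\frac{x-z}{r^2+|x-z|^2}n(z)dz.
\end{equation}

\begin{lemma}\label{lmono}
Let $n\in L^1(\R^2)$ satisfy $0\le n\le1$. Then for every $r>0$,
\begin{equation}\label{mono}
\begin{aligned}
&\frac1\pi\int n\,\Big(w+\na w\cdot\big(W-W(0)\big)\Big)dz\\
&\qquad\ge|\na W_r(0)|^2-n_r(0)\big(1-n_r(0)\big)-\frac{|W(0)-W_r(0)|^2}{2r^2}.
\end{aligned}
\end{equation}
\end{lemma}

\pf {\it Step 1. An identity.} For $z\ne z'$ write $n=n(z)$, $n'=n(z')$, and
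\[
A=r^2+|z|^2,\quad A'=r^2+|z'|^2,\quad M=r^2+z\cdot z',\quad
D^2=\frac{AA'-M^2}{|z-z'|^2}.
\]
Then $|z-z'|^2=A+A'-2M$, and $D^2-r^2$ is the squared distance from the origin to
the line through $z$ and $z'$. Since $\na w(z)=-2z/A^2$,
\begin{align*}
\frac{(\na w(z)-\na w(z'))\cdot(z-z')}{|z-z'|^2}
&=-2\,\frac{AA'(A+A')-M(A^2+A'^2)}{A^2A'^2|z-z'|^2}\\
&=-2\,\frac{4MD^2+AA'-2M^2-M(A+A')}{A^2A'^2}.
\end{align*}
The last equality is checked by multiplying through by $A+A'-2M$. By \eqref{Wr} and
symmetrization, $\int n\na w\cdot W\,dz$ is the integral of this expression against
$nn'/(4\pi)$. Similarly,
\[
W_r(0)\cdot\int n\na w\,dz
=\frac1{2\pi}\iint nn'\,\frac{(z\cdot z')(A+A')}{A^2A'^2}\,dz\,dz'.
\]
We subtract, and set $K(z,z')\triangleq2MD^2/(\pi A^2A'^2)$. This gives
\begin{equation}\label{id1}
\begin{aligned}
&\int n\na w\cdot(W-W_r(0))dz=-\iint Knn'\,dz\,dz'\\
&\qquad+\frac1{2\pi}\iint nn'\,
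\frac{3r^4+4r^2z\cdot z'+2(z\cdot z')^2-|z|^2|z'|^2}{A^2A'^2}\,dz\,dz'.
\end{aligned}
\end{equation}
On the other hand,
$\na W_r(0)=\frac1{2\pi}\int nA^{-2}(A\,{\rm Id}-2z\otimes z)dz$, so that
\[
|\na W_r(0)|^2=\frac1{2\pi^2}\iint nn'\,
\frac{r^4+2(z\cdot z')^2-|z|^2|z'|^2}{A^2A'^2}\,dz\,dz'.
\]
Hence the second line of \eqref{id1} equals
\begin{equation}\label{id2}
\pi|\na W_r(0)|^2+\pi n_r(0)^2+\frac{r^2}{2\pi}\left|\int n\na w\,dz\right|^2.
\end{equation}

{\it Step 2. Integration over lines.} We have $D^2\le A$ and $M^2\le AA'$, so
$|K|\le A^{-1/2}A'^{-3/2}$, and $nK$ is absolutely integrable on $\R^2\times\R^2$.
Let $e=(\cos\vartheta,\sin\vartheta)$, $0\le\vartheta<\pi$, be the direction of the
line through $z$ and $z'$, and write
\[
z=he^\perp+se,\qquad z'=he^\perp+s'e,\qquad h,s,s'\in\R.
\]
For fixed $z$ we have $dz'=|s-s'|ds'd\vartheta$, and for fixed $\vartheta$ we have
$dz=ds\,dh$. In these variables $D^2=r^2+h^2$, $A=D^2+s^2$, $A'=D^2+s'^2$, and
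$M=D^2+ss'$. Substitute $s=D\tan\phi$ and $s'=D\tan\psi$ with
$\phi,\psi\in\mathcal I$. Then
\[
\sin(2|\phi-\psi|)=\frac{2MD|s-s'|}{AA'},\qquad
d\phi=\frac{D\,ds}A,\qquad d\psi=\frac{D\,ds'}{A'},
\]
and therefore
\begin{equation}\label{Kline}
K\,dz'=\frac1{\pi A}\sin(2|\phi-\psi|)\,d\psi\,d\vartheta.
\end{equation}
Since $\int_{\mathcal I}\sin(2|\phi-\psi|)d\psi=2\cos^2\phi=2D^2/A$, we find
\[
\int K\,dz'=\frac2{\pi A^2}\int_0^\pi\big(r^2+(z\cdot e^\perp)^2\big)d\vartheta
=w(z)+\pi j_r(z).
\]
Moreover, with $f(\phi)=n(he^\perp+D\tan\phi\,e)$, formula \eqref{Kline} shows that
$\iint Kn(1-n')dz\,dz'$ equals
\[
\int_0^\pi\!\!\int_\R\frac1{\pi D}
\left(\int_{\mathcal I}\int_{\mathcal I}\sin(2|\phi-\psi|)f(\phi)(1-f(\psi))
d\phi\,d\psi\right)dh\,d\vartheta,
\]
which is nonnegative by Lemma \ref{l1d}. Thus
\begin{equation}\label{id3}
\iint Knn'\,dz\,dz'\le\iint Kn\,dz\,dz'=\int nw\,dz+\pi n_r(0).
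\end{equation}

{\it Step 3. Conclusion.} By Young's inequality,
\[
(W(0)-W_r(0))\cdot\int n\na w\,dz
\le\frac{r^2}{2\pi}\left|\int n\na w\,dz\right|^2
+\frac{\pi|W(0)-W_r(0)|^2}{2r^2}.
\]
Combining this with \eqref{id1}, \eqref{id2}, and \eqref{id3}, we obtain
\eqref{mono}. \eop

{\it Proof of Proposition \ref{p2}.} For $t\ge t_*$ we set $n\triangleq P/(\nu m)$,
with $m$ as in \eqref{m}. Then $U=mW$. By \eqref{m}, \eqref{size}, and \eqref{hol},
\begin{equation}\label{n}
0\le n\le1,\qquad\|n\|_{L^1}\le Ct^{1/\ga},\qquad
[n]_\theta\le Ct^{b/\ga}\Lambda(t)^\theta.
\end{equation}
Let $\ve\in(0,1)$ and $T>t_*$. Below, $C$ is independent of $\ve$ and $T$, and
$C(\ve)$ is independent of $T$. We work on $[t_*,T]$ at the fixed scale
\[
r\triangleq\ve^{1/\theta}\,T^{-b/(\ga\theta)}\Lambda(T)^{-1},
\]
for which $r^\theta[n]_\theta\le C\ve$. The Schauder estimate gives
$[\na W]_\theta\le C[n]_\theta$. The kernel $j_r$ is even, and
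$\int j_r|z|^sdz=C(s)r^s$ for $0\le s<2$. Hence
\begin{equation}\label{approx}
\|\na W-\na W_r\|_{L^\infty}+r^{-1}\|W-W_r\|_{L^\infty}\le C\ve
\qquad\text{on }[t_*,T].
\end{equation}

Fix a particle path $X(t)=X(t;0,y)$ and define
\[
\Phi(t)\triangleq\frac1\pi\int n(x,t)\,w(x-X(t))\,dx.
\]
Among functions with values in $[0,1]$ and a given integral, $\Phi$ is largest for
the indicator function of a disc centered at $X(t)$. By \eqref{n}, it follows that
on $[t_*,T]$
\begin{equation}\label{Phimax}
0\le\Phi\le\log\Big(1+\frac{\|n\|_{L^1}}{\pi r^2}\Big)\le\Phi_T\triangleq
\frac{1+2b/\theta}\ga\log T+2\log\Lambda(T)+C(\ve).
\end{equation}

Next we differentiate $\Phi$. We have $P_t+\div(Pu)=-(\ga-1)P\div u$,
$\div u=mn+\div v$, and $-m'/m=\ga m(1-\frac34t^{-1/4})$. Since $n\le1$,
\[
n_t+\div(nu)\ge mn-C\big(t^{-5/4}+\|\na v\|_{L^\infty}\big)n.
\]
We test this with $w(x-X(t))$, and use $X'=mW(X)+v(X)$ and $|z||\na w(z)|\le2w(z)$.
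With $w$ and $\na w$ evaluated at $x-X$, the result is
\[
\Phi'\ge\frac m\pi\int n\Big(w+\na w\cdot\big(W-W(X)\big)\Big)dx-\zeta(t)\Phi,
\]
where $\zeta\triangleq C(t^{-5/4}+\|\na v\|_{L^\infty})$ is integrable on
$(t_*,\infty)$ by \eqref{int}. Put $S=\na W_r(X)$ and $\bar n=n_r(X)$. Lemma
\ref{lmono}, translated to the point $X$, and \eqref{approx} yield
\begin{equation}\label{Phi'}
\Phi'+\zeta\Phi\ge m\big(|S|^2-\bar n(1-\bar n)-C\ve\big).
\end{equation}

The matrix $S$ is symmetric, with trace $\bar n\in[0,1]$. We claim that
\begin{equation}\label{alg}
|S|^2-\bar n(1-\bar n)\ge4k_*\sigma(S)-2k_*^2.
\end{equation}
If $\sigma=\sigma(S)\ge1/2$, the eigenvalues of $S$ are $-\sigma$ and
$\sigma+\bar n$. The left-hand side is then
$2\sigma^2+(2\sigma-1)\bar n+2\bar n^2\ge2\sigma^2$, which suffices. If
$\sigma<1/2$, the left-hand side is at least $-1/4$, whereas the right-hand side is
less than $2k_*-2k_*^2<-1$ by \eqref{root}. This proves \eqref{alg}.

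Since $\na u=m\na W+\na v$, we deduce from \eqref{approx}, \eqref{Phi'}, and
\eqref{alg} that along the path
\[
\sigma(\na u)\le\Big(\frac{k_*}2+C\ve\Big)m+\frac{\Phi'+\zeta\Phi}{4k_*}
+\|\na v\|_{L^\infty}.
\]
Choose $t_\ve\ge t_*$ with $\int_{t_\ve}^\infty\zeta\,dt\le\ve$, and let
$T>t_\ve$. We integrate over $(t_\ve,T)$, use \eqref{Phimax} and
$\int_{t_*}^Tm\,dt\le\ga^{-1}\log T+C$, and take the supremum over $y$. This gives
\[
\log\Lambda(T)\le\Big(\frac{k_*}2+C\ve\Big)\frac{\log T}\ga
+\frac{1+\ve}{4k_*}\Phi_T+C(\ve).
\]
The coefficient of $\log\Lambda(T)$ on the right is $(1+\ve)/(2k_*)<1$, so this term
can be absorbed. We divide by $\log T$, let $T\to\infty$, and then let $\ve\to0$.
By \eqref{root},
\[
\Big(1-\frac1{2k_*}\Big)\limsup_{T\to\infty}\frac{\ga\log\Lambda(T)}{\log T}
\le\frac{k_*}2+\frac{1+2b/\theta}{4k_*}=k_*-\frac12,
\]
which is the assertion. \eop

\section{Proofs of Theorems \ref{t1}--\ref{t3}}

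{\it Proof of Theorem \ref{t1}.} Condition \eqref{dist} holds with
$\Lambda=\Lambda(t)$ from \eqref{Lam}. Since $\kappa_*=b+k_*$, Proposition \ref{p2}
gives $\Lambda(t)\le Ct^{(\kappa-b)/\ga}$ for $t\ge1$. Now \eqref{up} follows from
\eqref{d2u}. \eop

{\it Proof of Theorem \ref{t2}.} For a symmetric solution,
$X(t;0,y)=R(s,t)y/s$ with $s=|y|$, and
\begin{equation}\label{R}
R(s,t)^N=N\int_0^sJ(s',t)s'^{N-1}ds',\qquad
\partial_sR=J\,\frac{s^{N-1}}{R^{N-1}}.
\end{equation}
Let $t\ge1$ and $0\le\tau\le t$. By \eqref{lag} and \eqref{size},
$C^{-1}J(\tau)\le J(t)\le Ct^{1/\ga}J(\tau)$. Hence
$R(s,t)^N\le Ct^{1/\ga}R(s,\tau)^N$, and the radial derivative of $X(\tau;t,\cdot)$
satisfies
\[
\frac{\partial_sR(s,\tau)}{\partial_sR(s,t)}
=\frac{J(\tau)}{J(t)}\left(\frac{R(s,t)}{R(s,\tau)}\right)^{N-1}
\le Ct^{(N-1)/(N\ga)}.
\]
Since $P_0$ and $F(\tau)$ are radial, \eqref{dist} holds with
\begin{equation}\label{Lrad}
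\Lambda=Ct^{(N-1)/(N\ga)}.
\end{equation}
Thus \eqref{uprad} follows from \eqref{d2u}. \eop

For Theorem \ref{t3} we need global solutions in the plane with prescribed
density profile. The following argument adapts the scheme of \cite{Ho,HLX,LX},
with Lemma \ref{lhardy} keeping track of the constants.

\begin{lemma}\label{lex}
Let $N=2$, and let $0\le\rho_*\not\equiv0$ be Lipschitz continuous with compact
support. For all small $\alpha>0$, the data $(\alpha\rho_*,0)$ generate an
admissible solution.
\end{lemma}

\pf Take the maximal strong solution given by Lemma \ref{lloc}. Its density has
compact support, so the value of $a$ is immaterial. We replace the solution by
$(\alpha^{-1}\rho,\alpha^{-\ga}u)(x,\alpha^{-\ga}t)$ and keep the notation. The data
become $(\rho_*,0)$, and the momentum equation becomes
\[
\delta\rho\dot u+\na P=\cL u,\qquad\delta\triangleq\alpha^{1+\ga}.
\]
Accordingly, $\rho\dot u$ is replaced by $\delta\rho\dot u$ in
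\eqref{split}--\eqref{ell2}, and $Y$ by $\delta Y$ in \eqref{h1} and \eqref{h2}. Let
$T^*$ be the maximal time, and let $T<T^*$ be such that
\begin{equation}\label{boot}
\int_0^T\|F\|_{L^\infty}dt\le1.
\end{equation}
In Steps 1 and 2 the constants are independent of $\delta\in(0,1)$ and $T$.

{\it Step 1.} The identities \eqref{lag} hold for any strong solution, and
\eqref{boot} gives \eqref{size} on $[0,T]$. Put $V=\|\na v\|_{L^2}^2$. By the
energy inequality, \eqref{ell}, and \eqref{size},
\[
\delta\int\rho|u|^2dx+\int_0^TV\,dt\le C.
\]
Hence $\int\rho|x|dx\le C(1+t)/\delta$, and Lemma \ref{lhardy} yields
\begin{equation}\label{key2}
\left(\int\rho|\dot u|^pdx\right)^{1/p}
\le C(p)\Big(\frac{1+t}\delta\Big)^{1/8}Z^{1/2}.
\end{equation}

Since $Y\in L^1(0,T)$, there are times $t_i\to0$ at which \eqref{weak} holds and
$t_iY(t_i)\to0$. Because $u_0=0$, we also have
$\|\sqrt\rho u\|_{L^2}\le\int_0^tY^{1/2}d\tau=o(t^{1/2})$. Taking $f=u$ in
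\eqref{weak}, we see that $\limsup_i\|\na u(t_i)\|_{L^2}\le C$.

The Gagliardo-Nirenberg inequality and \eqref{ell} give
$\|\na v\|_{L^3}^3\le C\delta VY^{1/2}$ and $\|\na v\|_{L^4}^4\le C\delta^2VY$.
So Lemma \ref{lhoff} implies
\begin{equation}\label{hh}
B'+\frac\delta2Y\le\frac C{(1+t)^2}+CV^2,\qquad
\delta Y'+\mu Z\le\frac C{(1+t)^3}+C\delta VY.
\end{equation}
As $V+\|\na u\|_{L^2}^2\le C(B+C)$, Gronwall's inequality, started at $t_i$, gives
\begin{equation}\label{e1}
\sup_{0<t\le T}\|\na u\|_{L^2}^2+\delta\int_0^TY\,dt\le C.
\end{equation}

{\it Step 2.} We multiply the second inequality in \eqref{hh} by
$\ell(t)=t(1+t)^{1/2}$. This produces the term $\delta\ell'Y$. For $t\le1$ its
integral is bounded by \eqref{e1}. For $t\ge1$ it is at most $C\delta^{3/4}\ell Z$
by \eqref{key2}, and is absorbed if $\delta$ is small. Gronwall's inequality now
gives
\begin{equation}\label{e2}
\delta\sup_{0<t\le T}\ell Y+\int_0^T\ell Z\,dt\le C.
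\end{equation}
By \eqref{ell2} and \eqref{key2},
\[
\|\na v\|_{L^\infty}\le
\begin{cases}
C\delta^{11/16}(\delta Y)^{1/4}(tZ)^{1/4}t^{-1/4},&t\le1,\\
C\delta^{7/8}(\ell Z)^{1/2}t^{-5/8},&t\ge1.
\end{cases}
\]
Together with \eqref{e1}, \eqref{e2}, and H\"older's inequality, this shows that
\[
\int_0^T\|F\|_{L^\infty}dt\le C\int_0^T\|\na v\|_{L^\infty}dt\le C\delta^{1/2}.
\]
For small $\delta$ this improves \eqref{boot}. By continuity, all the bounds above
hold on $[0,T^*)$.

{\it Step 3.} Fix such a $\delta$, and suppose that $T^*<\infty$. By \eqref{class}
near $t=0$, and by \eqref{key2} and \eqref{e2} afterwards,
$\|\rho\dot u\|_{L^q}\in L^1(0,T^*)$. The mass equation and \eqref{ell} give
\[
\frac d{dt}\|\na\rho\|_{L^q}
\le C(1+\|\na u\|_{L^\infty})\|\na\rho\|_{L^q}+C\|\rho\dot u\|_{L^q}.
\]
Since $P$ is bounded in $L^2\cap L^\infty$, the logarithmic estimate for singular
integrals gives
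$\|\na u\|_{L^\infty}\le C\log(e+\|\na\rho\|_{L^q})+\|\na v\|_{L^\infty}$. It follows
that $\|\na\rho\|_{L^q}$ is bounded and $\|\na u\|_{L^\infty}$ is integrable on
$(0,T^*)$. The support of $\rho$ then has bounded diameter. As the first moment is
bounded, the support stays in a fixed ball. All the quantities in Lemma \ref{lloc}
are thus controlled up to $T^*$, and the solution extends beyond $T^*$. Hence
$T^*=\infty$.

Finally, $\|\na v\|_{L^4}\le CY^{1/2}\le Ct^{-3/4}$ for $t\ge1$ by \eqref{ell2} and
\eqref{e2}. With \eqref{size} and \eqref{ell}, this gives \eqref{hyp}. \eop

{\it Proof of Theorem \ref{t3}.} Set $s_1=1$ and
$s_{j+1}=s_j+2^{-j}\lceil2^j/j^2\rceil$. Then $s_{j+1}-s_j\ge j^{-2}$, and $s_j$
increases to a finite limit $s_\infty$. Define
\[
g(s)=\begin{cases}
\cos(\pi s/2),&0\le s\le1,\\
2^{-j}\big|\sin\big(2^j\pi(s-s_j)\big)\big|,&s_j\le s\le s_{j+1},\ j\ge1,\\
0,&s\ge s_\infty,
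\end{cases}
\]
and $\rho_*(x)=g(|x|)^{1/b}$. Both $\rho_*^b$ and $\rho_*$ are Lipschitz continuous.
Let $(\rho_0,u_0)=(\alpha\rho_*,0)$ with $\alpha\in(0,1)$. The energy of these data
is $O(\alpha^\ga)$.

For $N=2$ and small $\alpha$, Lemma \ref{lex} provides an admissible solution. For
$N=3$ we have $\rho_0=\alpha g^2$ and $P_0=\alpha^\ga g^{2\ga}$. These functions
belong to $W^{2,\infty}$, because $|g'|^2+g|g''|\le C$ where $g>0$ and their first
derivatives vanish where $g=0$. Also $|\na P_0|\le C\rho_0^{1/2}$, which is the
compatibility condition. So Lemma \ref{l3d} applies for small $\alpha$. In both
cases the solution is spherically symmetric by uniqueness, and \eqref{rates} holds
by Remark \ref{rall}.

Fix $\alpha$. For large $t$, let $j$ be the smallest integer with
$2^{-j}\le t^{-b/\ga}$, so that $2^{-j}\simeq t^{-b/\ga}$ and $j\simeq\log t$. On the
shell $\Omega_j=\{s_j<|y|<s_{j+1}\}$ we have $tP_0\le1$, hence
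$H(t)\simeq J(t)\simeq1$. Moreover,
\begin{equation}\label{shell}
\|\na P_0\|_{L^2(\Omega_j)}\ge\frac cj\,2^{-j(\ga/b-1)}
\ge\frac{c\,t^{-1+b/\ga}}{\log t}.
\end{equation}
On the ball $|y|\le1/2$, however, $P_0\ge c$ and so $J(t)\ge ct^{1/\ga}$. By
\eqref{R}, on $\Omega_j$ we have $R^N\ge ct^{1/\ga}$ and
\[
(\partial_sR)^{-1}\ge c\,t^{(N-1)/(N\ga)}.
\]
Since $|\na(P_0\circ X_0)|=(|\na P_0|/\partial_sR)\circ X_0$, it follows from
\eqref{G} and \eqref{shell} that
\[
\|G_1\|_{L^2}\ge c\,t^{(N-1)/(N\ga)}\|\na P_0\|_{L^2(\Omega_j)}
\ge\frac{c\,t^{-1+\kappa_N/\ga}}{\log t}.
\]
On the other hand, \eqref{G2}, \eqref{Lrad}, and \eqref{d2v} give
\[
\|G_2\|_{L^2}+\|\na F\|_{L^2}\le Ct^{-1+(\kappa_N-b)/\ga},
\]
which is of lower order. As $\nu\na\div u=G_1+G_2+\na F$, we obtain \eqref{low}. The
last assertion of the theorem follows because $\kappa_2=3/2$ for $b=1$ and
$\kappa_3=7/6$ for $b=1/2$. \eop

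\end{document}
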